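# Poisson statistics on all sub-macroscopic scales for paraorthogonal polynomials with arbitrary i.i.d. Verblunsky coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoiciu proved that the zeros of random paraorthogonal polynomials are Poisson on the scale $1/n$ when the Verblunsky coefficients are uniform in a disk. We treat every non-degenerate i.i.d. law, with no symmetry, regularity or moment assumption. Joint zero counts are asymptotically Poisson in total variation on every scale tending to zero, including at spectral edges. At most three explicit points are excluded, and none unless the law is supported on a line. Under a second logarithmic moment we decide which of these points are Poisson. The unfolded gaps are asymptotically exponential for every non-degenerate law. The proof also applies to the one-dimensional Anderson model with an arbitrary non-constant i.i.d. potential.

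## 1. Introduction

Let $\mu$ be a probability measure on the open unit disk that is not a point mass, and let $\alpha_0,\alpha_1,\dots$ be i.i.d. with law $\mu$. Define
$$\Phi_0=1,\qquad \Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad \Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)} .$$
Fix $\beta$ with $|\beta|=1$. The paraorthogonal polynomial $z\Phi_{n-1}-\bar\beta\Phi_{n-1}^*$ has $n$ simple zeros on the unit circle. By conditioning, our results also hold for an independent random $\beta$ with any fixed law.

Write $z=e^{2\pi i\theta}$, and let $\mathcal N_n(J)$ be the number of $\theta\in J$ that give a zero. Intervals have the form $J=(a,b]$, and $J\to\theta_0$ means that both endpoints tend to $\theta_0$. Almost surely $\mathcal N_n(J)/n\to\nu(J)$, where the *density of zeros* $\nu$ is a non-atomic periodic measure of mass one per period (Section 2).

### Previous results

* Stoiciu [St] proved Poisson convergence on the scale $1/n$ for $\mu$ uniform on a centred disk of radius $r<1$ and $\beta$ uniform.
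* Killip and Stoiciu [KS] extended this to independent, possibly slowly decaying coefficients with rotation-invariant laws and $\sup_k\mathbb E(1-|\alpha_k|^2)^{-s}<\infty$ for some $s>0$. Removing rotation invariance is raised as a problem in [St, Section 8].
* Without rotation invariance, localization is known [B+, Z]. An exceptional set of at most three points appears in [B+].
* For the Anderson model with a regular single-site law, Poisson statistics are due to Minami [Mi]. In that setting Germinet and Klopp [GK] treat edges, spacings and a central limit theorem, and Grinshpon [Gr] proves a mesoscopic central limit theorem.
* For singular laws in one dimension, Bourgain [Bo] and Hislop and Nakano [HN] obtained results under additional hypotheses. The strongest result I know is that of Han [H]. For *bounded* non-constant i.i.d. potentials, the unfolded eigenvalues are Poisson on the *microscopic* scale at every *interior* point of the spectrum.

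### New results

If $\operatorname{supp}\mu$ is not contained in a straight line, put $\mathcal E=\emptyset$. Otherwise let $d=\sin\pi\theta_*$, with $0\le\theta_*<\frac12$, be the distance of that line from the origin, and put
$$\mathcal E=\{\theta_*,-\theta_*,\tfrac12\}+\mathbb Z .$$

**Theorem 1.** *Let $\theta_0\notin\mathcal E$ and $I_n\to\theta_0$. Let $J_{n,1},\dots,J_{n,m}$ be disjoint subintervals of $I_n$ with $\nu(J_{n,i})\ge c\,\nu(I_n)$, where $m$ and $c>0$ are fixed. Then*
$$d_{TV}\Big(\mathrm{Law}\big(\mathcal N_n(J_{n,i})\big)_{i\le m},\ \bigotimes_{i\le m}\mathrm{Poisson}\big(n\nu(J_{n,i})\big)\Big)\longrightarrow0 .$$

To compare with [St], let $F$ be the distribution function of $\nu$ with $F(\theta_0)=0$, and suppose $F\neq0$ elsewhere. Fix $a_1<b_1\le\dots\le a_m<b_m$. The theorem applies to
$$J_{n,i}=F^{-1}\big((r_na_i,r_nb_i]\big)$$
for *any* positive sequence $r_n\to0$.

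The choice $r_n=1/n$ shows that the unfolded zeros $nF(\theta_j)$ converge to the unit Poisson process on $\mathbb R$. At a spectral edge, where $F$ vanishes on one side, the same holds on a half-line. For rotation-invariant $\mu$ we have $\mathcal E=\emptyset$ and $\nu$ is Lebesgue measure, so we recover the main theorem of [St].

The range $1/n\ll r_n\ll1$ is, to my knowledge, new even for Stoiciu's model. The assumption that $I_n$ shrinks cannot be dropped, since $\mathcal N_n((0,1])=n$.

**Theorem 2.** *Let $\theta_1<\dots<\theta_n$ be the zeros in $(0,1]$, let $\theta_{n+1}=\theta_1+1$, and put $\gamma_j=n\nu((\theta_j,\theta_{j+1}])$. For every non-degenerate $\mu$ and every $\lambda>0$,*
$$\tfrac1n\#\{j:\gamma_j>\lambda\}\to e^{-\lambda}\quad\text{in probability.}$$

Now suppose $\mu$ is supported on a chord with endpoints $w_\pm$, and put
$$t=\log\big(|\alpha_0-w_-|/|\alpha_0-w_+|\big).$$
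We will see that $\nu([-\theta_*,\theta_*])=0$. Conjugating all coefficients reflects the zeros. It therefore suffices to study $\theta_*$ and $\frac12$ from the right.

Let $T_1,T_2,\dots$ be i.i.d. copies of the exit time of Brownian motion from $[-1,1]$, and let $\mathcal R(r)=\max\{k\ge0:T_1+\dots+T_k\le r\}$.

**Theorem 3.** *Let $\mu$ be supported on a line, with $\mathbb E\log^2(1-|\alpha_0|)<\infty$.*

*(a) Suppose $\mathbb Et\ne0$, and $\nu((\theta_*,\theta])>0$ for all $\theta>\theta_*$. Then the points $n\nu((\theta_*,\theta])$, where $\theta>\theta_*$ runs over the zeros, converge to the unit Poisson process on $(0,\infty)$.*

*(b) Suppose $\theta_0=\frac12$, or $\theta_0=\theta_*$ and $\mathbb Et=0$. Then $\nu((\theta_0,\theta])>0$ for all $\theta>\theta_0$. If $I_n=(\theta_0,b_n]$ and $n\nu(I_n)\to\lambda\in(0,\infty)$, then $\mathcal N_n(I_n)$ is within $4$ of a random variable converging in law to $\frac12\mathcal R(2\lambda)$. Consequently, counts in subintervals of $I_n$ cannot have a non-zero Poisson limit.*

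**Theorem 4.** *Let $V_k$ be i.i.d., real and non-constant, with no other assumption. Consider $(H_n\psi)_k=\psi_{k+1}+\psi_{k-1}+V_k\psi_k$ on $\{1,\dots,n\}$ with Dirichlet conditions, and let $\nu$ be the density of states measure. The conclusion of Theorem 1 holds for the eigenvalue counts at every real energy. The conclusion of Theorem 2 holds for the unfolded gaps between consecutive eigenvalues.*

Theorem 4 removes the three restrictions in Han's theorem: boundedness, interior energies and the microscopic scale. We do not obtain rates of convergence, and we do not classify the points of $\mathcal E$ when the second logarithmic moment is infinite.

**Sources of ideas.** Counting zeros by a Prüfer phase follows [St, KS], and decomposition into blocks follows [Mi]. Restarting a phase gap after a full turn is also used in [H]. We replace localization and Lyapunov exponent estimates by an exact formula for the effect of a cut, so only a qualitative form of Furstenberg's theorem is needed. To reach total variation, we combine an approximate form of Chen's Poisson identity [Ch] with the idea of Allard's strong constancy lemma [Al]. The mechanism in Theorem 3(b) is the one found by Kotowski and Virág [KV] for random hopping matrices.

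## 2. Counting with circle maps

Let $\mathcal H$ be the group of increasing homeomorphisms of $\mathbb R$ that commute with $x\mapsto x+1$. For $f\in\mathcal H$,
$$\lfloor f(u)-v\rfloor=\lfloor u-f^{-1}(v)\rfloor .\tag{1}$$

Let $(g_k)_{k\in\mathbb Z}$ be i.i.d. elements of $\mathcal H$. Let $h_\theta\in\mathcal H$ be deterministic, with $h_\theta(x)$ jointly continuous and nondecreasing in $\theta$. For an integer interval $\Lambda=[k,l]$ put
$$\Psi^\theta_\Lambda=h_\theta\, g_{l-1}\,h_\theta\cdots g_k\,h_\theta .$$
This composition has $|\Lambda|$ factors $h_\theta$. For $J=(a,b]$ define
$$D_\Lambda(J;x)=\Psi^b_\Lambda(x)-\Psi^a_\Lambda(x),\qquad N_\Lambda(J;x,y)=\lfloor\Psi^b_\Lambda(x)-y\rfloor-\lfloor\Psi^a_\Lambda(x)-y\rfloor .$$
We abbreviate $N_\Lambda(J)=N_\Lambda(J;0,\frac12)$, and a subscript $L$ stands for $[1,L]$.

Both quantities are nonnegative and additive in $J$. By induction, both are at most $|\Lambda|\lceil\max(h_b-h_a)\rceil$. Moreover,
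$$|N_\Lambda(J;x,y)-D_\Lambda(J;x)|<1,\qquad \int_0^1N_\Lambda(J;x,y)\,dy=D_\Lambda(J;x).\tag{2}$$

### The two models

The Blaschke product $B_k=z\Phi_k/\Phi_k^*$ satisfies
$$B_0=z,\qquad B_{k+1}=zM_{\alpha_k}(B_k),\qquad M_\alpha(w)=\frac{w-\bar\alpha}{1-\alpha w}.$$
In the coordinate $w=e^{2\pi ix}$, let $g_k$ be a lift of $M_{\alpha_{k-1}}$, extended to a two-sided i.i.d. sequence, and let $h_\theta(x)=x+\theta$. The zeros are the solutions of $B_{n-1}=\bar\beta$. Hence $\mathcal N_n(J)=N_n(J;0,y)$, where $e^{2\pi iy}=\bar\beta$.

For the Anderson model use the coordinate $\xi=\tan\pi x$. Let $g_k$ lift $\xi\mapsto-1/\xi-V_k$, and let $h_E$ be the lift of $\xi\mapsto\xi+E$ that fixes $\frac12$. For the solution of the eigenvalue equation with $\psi_0=0$ and $\psi_1=1$,
$$\tan\pi\Psi^E_{n+1}(\tfrac12)=\psi_{n+1}/\psi_n .$$
This phase is continuous and nondecreasing in $E$. It takes each integer value at most once, because $\psi_{n+1}$ is a non-zero polynomial in $E$. So $H_n$ has exactly $N_{n+1}(J;\frac12,0)$ eigenvalues in $J$.

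### Boundary conditions and cuts

For $\Psi\in\mathcal H$, put $u=\Psi(0)$ and $v=\Psi^{-1}(y)$. By (1),
$$\lfloor\Psi(x)-y\rfloor-\lfloor\Psi(0)-\tfrac12\rfloor=\big(\lfloor x-v\rfloor-\lfloor-v\rfloor\big)+\big(\lfloor u-y\rfloor-\lfloor u-\tfrac12\rfloor\big).\tag{3}$$
The brackets are periodic in $v$ and $u$ respectively, and each takes at most two consecutive values. They are locally constant away from $v\equiv x,0$ and $u\equiv y,\frac12\pmod 1$. In particular $|N_\Lambda(J;x,y)-N_\Lambda(J)|\le2$.

Now let $\Lambda=\Lambda'\cup\Lambda''$, where $\Lambda'$ ends at $l$ and $\Lambda''$ starts at $l+1$. Put $u=\Psi^\theta_{\Lambda'}(0)$ and $v=(\Psi^\theta_{\Lambda''})^{-1}(\frac12)$. By (1),
$$\lfloor\Psi^\theta_\Lambda(0)-\tfrac12\rfloor-\lfloor\Psi^\theta_{\Lambda'}(0)-\tfrac12\rfloor-\lfloor\Psi^\theta_{\Lambda''}(0)-\tfrac12\rfloor=\lfloor g_l(u)-v\rfloor-\lfloor u-\tfrac12\rfloor-\lfloor-v\rfloor .\tag{4}$$
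The right side is periodic in both $u$ and $v$. It is locally constant away from
$$u\equiv\tfrac12,\qquad v\equiv0,\qquad g_l(u)\equiv v\pmod 1.\tag{5}$$
Taking $u-\frac12$ and $-v$ in $[0,1)$ shows that it takes at most three consecutive values. Hence
$$|N_\Lambda(J)-N_{\Lambda'}(J)-N_{\Lambda''}(J)|\le2 .\tag{6}$$

Let $\delta(J,L)$ be the supremum, over $|\Lambda'|,|\Lambda''|\ge L$, of the probability that the left side of (6) is non-zero. By (6) and Fekete's lemma, $\nu(J)=\lim_L\mathbb EN_L(J)/L$ exists. Cutting $[1,kL]$ into $k$ blocks and letting $k\to\infty$ gives
$$|\mathbb EN_L(J)-L\nu(J)|\le2\delta(J,L)\le2 .\tag{7}$$

Thus $L\nu(J)\le3+\mathbb ED_L(J;0)$. For fixed $L$, the last expectation tends to $0$ as $J$ shrinks to a point. Since $L$ is arbitrary, $\nu$ extends to a non-atomic measure. The same cutting and the strong law give $N_n(J;x,y)/n\to\nu(J)$ almost surely.

### A substitute for Minami's estimate

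**Lemma 5.** *Let $I=(a,b]$, and let $\mathcal X\subset\mathbb R$ satisfy $g_1h_a(\mathcal X)\subset\mathcal X$ almost surely. Put*
$$q=\sup_{\ell\le L,\ x\in\mathcal X}\mathbb P\big(D_\ell(I;x)\ge\tfrac12\big).$$
*Then $\mathbb P(D_\ell(I;x)\ge j+\frac12)\le q^{j+1}$ for all $\ell\le L$, $x\in\mathcal X$ and integers $j\ge0$.*

*Proof.* Let $k$ be the first time that $D_k(I;x)\ge1$. By monotonicity and periodicity, this inequality persists at later times. So $\mathbb P(k\le\ell)\le q$.

Let $u^a,u^b$ be the positions of the two orbits just before the $k$-th application of $h_a$ and $h_b$. Then $u^a\in\mathcal X$ and $u^b\le u^a+1$. On $\{k\le\ell\}$ this gives
$$D_\ell(I;x)\le1+D_{[k,\ell]}(I;u^a).$$
The event $\{k=i\}$, and $u^a$ on that event, are determined by $g_1,\dots,g_{i-1}$. The function $D_{[i,\ell]}(I;\cdot)$ depends only on later maps. The claim follows by induction on $j$. ∎

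## 3. A criterion for Poisson approximation

**Proposition 6.** *Let $I$ and disjoint subintervals $J_1,\dots,J_m$ depend on $n$. Suppose that $p=\nu(I)\to0$, that $\lambda=np$ is bounded away from $0$, and that $\nu(J_i)\ge cp$. Suppose there is $C_0$ such that, for every sufficiently small fixed $\eta>0$, the following hold as $n\to\infty$.*

*(A) $\delta(J,\eta/p)\to0$ for $J=I,J_1,\dots,J_m$.*

*(B) $\mathbb E[N_L(I)^2;\,N_L(I)\ge2]\le C_0\eta^2+o(1)$, uniformly for $\eta/p\le L\le3\eta/p$.*

*Put $W=(N_n(J_i))_{i\le m}$ and $\lambda_i=n\nu(J_i)$. Then $d_{TV}(\mathrm{Law}(W),\bigotimes_i\mathrm{Poisson}(\lambda_i))\to0$.*

*Proof.* Passing to subsequences, we may assume that $\lambda$ is bounded or tends to infinity. Write $|\cdot|$ for the $\ell^1$ norm on $\mathbb Z^m$ and $e_i$ for the unit vectors. Put
$$\nabla_iG(w)=G(w+e_i)-G(w),\qquad \nabla_i^*G(w)=G(w-e_i)-G(w).$$

**Step 1: blocks.** Fix a small $\eta$. Split $[1,n]$ into consecutive blocks $\Lambda_1,\dots,\Lambda_M$ with lengths in $[\eta/p,3\eta/p]$. Then $M\le\lambda/\eta$. The vectors $B_j=(N_{\Lambda_j}(J_i))_i$ are independent, and $|B_j|\le N_{\Lambda_j}(I)$.

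Write $\approx$ for equality up to $O(\eta^2)+o(1)$, uniformly in $j$. By (7), (A) and (B),
$$\mathbb E|B_j|\le3\eta+o(1),\qquad \mathbb E[|B_j|^2;|B_j|\ge2]\approx0,\qquad \mathbb P(B_j=e_i)\approx|\Lambda_j|\nu(J_i).\tag{8}$$

Suppose $\lambda$ is bounded. Then $M$ is bounded, and (A) gives $W=\sum_jB_j$ with probability tending to one. By (8), each $B_j$ is within $O(\eta^2)+o(1)$ of $\bigotimes_i\mathrm{Poisson}(|\Lambda_j|\nu(J_i))$ in total variation. The total error is $O(\lambda\eta)+o(1)$, and letting $\eta\to0$ finishes this case.

From now on $\lambda\to\infty$.

**Step 2: an approximate Poisson identity.** We claim that, uniformly over $G:\mathbb Z^m\to\mathbb C$ with $\max_l\|\nabla_lG\|_\infty\le1$,
$$\mathbb E[(W_i-\mathbb EW_i)G(W)]=\lambda_i\,\mathbb E\nabla_iG(W)+o(\lambda).\tag{9}$$

Let $\omega_j=(g_k)_{k\in\Lambda_j}$. Let $U_j$ be the sum of the count vectors of the parts of $[1,n]$ to the left and to the right of $\Lambda_j$, where an empty part contributes $0$. Then $U_j$ does not depend on $\omega_j$. By (6) and (A),
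$$W=U_j+B_j+r_j,\qquad |r_j|\le4m,\qquad \mathbb E|r_j|^2=o(1),$$
uniformly in $j$.

Consider the martingale differences
$$d_j=\mathbb E[W_i\mid\omega_1,\dots,\omega_j]-\mathbb E[W_i\mid\omega_1,\dots,\omega_{j-1}].$$
The term $U_j$ cancels, so $d_j=B_{j,i}-\mathbb EB_{j,i}+o(1)$ in $L^2$. Integrating first over $\omega_j$ gives $\mathbb E[d_jG(U_j)]=0$. Using Cauchy–Schwarz, (8), and the independence of $B_j$ and $U_j$, we get
$$\begin{aligned}\mathbb E[d_jG(W)]&=\mathbb E[d_j(G(W)-G(U_j))]\\&\approx\mathbb E\big[(B_{j,i}-\mathbb EB_{j,i})(G(U_j+B_j)-G(U_j))\big]\\&\approx\mathbb P(B_j=e_i)\,\mathbb E\nabla_iG(U_j)\\&\approx|\Lambda_j|\nu(J_i)\,\mathbb E\nabla_iG(W).\end{aligned}$$
The last line uses $\mathbb P(U_j\ne W)\le3\eta+o(1)$.

Sum over $j$. The total error is $(\lambda/\eta)(O(\eta^2)+o(1))$. Since (9) does not involve $\eta$, letting $n\to\infty$ and then $\eta\to0$ proves it.

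**Step 3: the weak limit.** By (7), $\mathbb EW_i=\lambda_i+O(1)$. Taking $G(w)=w_i$ in (9) gives $\operatorname{Var}W_i\sim\lambda_i$. So the variables $\bar W_i=(W_i-\lambda_i)/\sqrt{\lambda_i}$ are bounded in $L^2$.

For fixed $s\in\mathbb R^m$, apply (9) to $G(W)=e^{\mathrm is\cdot\bar W}$, whose differences are $O(\lambda^{-1/2})$. This gives
$$\mathbb E[\bar W_ie^{\mathrm is\cdot\bar W}]=\mathrm is_i\,\mathbb Ee^{\mathrm is\cdot\bar W}+o(1).$$
The characteristic function $\chi$ of any subsequential limit therefore satisfies $\partial_i\chi=-s_i\chi$. So $\bar W$ converges to the standard Gaussian.

A vector $W'$ with law $\bigotimes_i\mathrm{Poisson}(\lambda_i)$ has the same normalized limit. By Strassen's coupling theorem, we can arrange that
$$|W-W'|/\sqrt\lambda\to0\quad\text{in probability.}\tag{10}$$

**Step 4: total variation.** Let $f$ and $f_0$ be the mass functions of $W$ and $W'$. Put $b_i(w)=(w_i-\mathbb EW_i)f(w)/\lambda_i$. Then $\|b_i\|_1\le C\lambda^{-1/2}$.

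For finitely supported $G$, (9) says that
$$\Big|\sum_wG(w)(\nabla_i^*f-b_i)(w)\Big|\le o(1)\max_l\|\nabla_lG\|_\infty .$$
Regard the sum as a linear functional of $(\nabla_lG)_l\in c_0(\mathbb Z^m)^m$. By Hahn–Banach there are $F_{il}\in\ell^1(\mathbb Z^m)$ with
$$\nabla_i^*f=b_i+\sum_l\nabla_l^*F_{il},\qquad\|F_{il}\|_1=o(1).\tag{11}$$
For the Poisson law, $\nabla_i^*f_0=(w_i/\lambda_i-1)f_0$, which has $\ell^1$ norm at most $C\lambda^{-1/2}$.

Fix a large $K$ and put
$$\kappa=K/\sqrt\lambda,\qquad A=\sum_i\nabla_i\nabla_i^*,\qquad \mathcal G=(\kappa^2+A)^{-1}=\int_0^\infty e^{-\kappa^2s}e^{-sA}\,ds .$$
We use two standard estimates, both uniform in $\kappa$:
$$\|\nabla_i\mathcal G\|_{\ell^1\to\ell^1}\le C/\kappa,\qquad \#\{|\nabla_i\nabla_l^*\mathcal GF|>s\}\le C\|F\|_1/s .\tag{12}$$

The first holds because the kernel of $e^{-sA}$ is a product of unimodal one-dimensional probability kernels with maxima $O(s^{-1/2})$. The second is the Calderón–Zygmund weak $(1,1)$ inequality on $\mathbb Z^m$ [CW, Ch. III]. It applies to $\ell^2$-bounded convolutions whose kernels have first differences $O((1+|w|)^{-m-1})$. These hypotheses follow from the usual dyadic decomposition, because the symbol
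$$\frac{(e^{\mathrm i\xi_i}-1)(e^{-\mathrm i\xi_l}-1)}{\kappa^2+\sum_k|e^{\mathrm i\xi_k}-1|^2}$$
has derivatives of each order $r\ge0$ bounded by $C_r|\xi|^{-r}$ on $[-\pi,\pi]^m$, uniformly in $\kappa$.

The operator $S=\kappa^2\mathcal G$ is convolution with a probability kernel whose first differences have $\ell^1$ norm at most $C\kappa$. By (10),
$$\|Sf-Sf_0\|_1\le\mathbb E\min(2,C\kappa|W-W'|)\to0 .$$
Also $1-S=\sum_i\nabla_i\mathcal G\nabla_i^*$. Apply this identity to $f$ and $f_0$, and use (11) and (12). We obtain
$$f-f_0=\Xi+r,\qquad \Xi=\sum_{i,l}\nabla_i\nabla_l^*\mathcal GF_{il},\qquad\|r\|_1\le C/K+o(1).$$
Since $f\ge0$,
$$d_{TV}(f,f_0)=\sum(f_0-f)_+\le\sum\min(f_0,|\Xi|)+\|r\|_1 .$$

To bound the last sum, fix $s>0$ and $R\ge1$, and consider three sets.

* The set where $|\Xi|>s\lambda^{-m/2}$ has $o(\lambda^{m/2})$ points, by (11) and (12). Since $f_0\le C\lambda^{-m/2}$, it contributes $o(1)$.
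* The complement of the cube of radius $R\sqrt\lambda$ about $(\lambda_i)_i$ contributes at most $m/R^2$, by Chebyshev's inequality.
* The remaining points contribute at most $s(3R)^m$.

Letting $n\to\infty$, $s\to0$, $R\to\infty$ and $K\to\infty$, in that order, completes the proof. ∎

## 4. Synchronization and the proof of Theorem 1

Call $\theta_0$ *regular* if there are random points $X,Y\in\mathbb R/\mathbb Z$ with non-atomic laws such that, for $\theta=\theta_0$ and $L\to\infty$,
$$\Psi^{\theta}_{[-L,0]}(x)\to X,\qquad(\Psi^{\theta}_{[1,L]})^{-1}(x)\to Y\pmod 1\tag{13}$$
in probability, uniformly in deterministic $x$. The variables $X$, $Y$ and $g_0$ are independent, because they depend on disjoint sets of maps.

**Lemma 7.** *Let $\theta_0$ be regular. Then (13) holds in the joint limit $L\to\infty$, $\theta\to\theta_0$. Moreover, in the joint limit $L\to\infty$, $J\to\theta_0$,*
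$$\delta(J,L)\to0,\qquad\sup_{x,y}\mathbb P\big(N_L(J;x,y)\ne N_L(J)\big)\to0,$$
*and $N_L(J)-D_L(J;0)\to0$ in probability.*

*Proof.* Let $\|\cdot\|$ denote distance to $\mathbb Z$, and put $\epsilon_\ell=\sup_x\mathbb E\|\Psi^{\theta_0}_{[-\ell,0]}(x)-X\|$. Then $\epsilon_\ell\to0$.

For $L>\ell$ we have $\Psi^\theta_{[-L,0]}(x)=\Psi^\theta_{[-\ell,0]}(x')$, where $x'$ is independent of $g_{-\ell},\dots,g_{-1}$. Compare this point successively with $\Psi^{\theta_0}_{[-\ell,0]}(x')$, with $\Psi^{\theta_0}_{[-\ell,0]}(0)$, and with $X$. We get
$$\mathbb E\|\Psi^\theta_{[-L,0]}(x)-X\|\le\mathbb E\sup_u\|\Psi^\theta_{[-\ell,0]}(u)-\Psi^{\theta_0}_{[-\ell,0]}(u)\|+3\epsilon_\ell .$$
For fixed $\ell$, the first term on the right tends to $0$ as $\theta\to\theta_0$, by bounded convergence. The inverse maps are treated in the same way. This proves the first claim.

In (4), take $l=0$ by stationarity. At both endpoints of $J$, the pair $(u,v)$ converges modulo one to the *same* pair $(X,Y)$. By independence and non-atomicity, this pair almost surely avoids (5). So the right side of (4) is equal at the two endpoints with probability tending to one. This gives $\delta(J,L)\to0$.

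The same argument applies to (3). It is uniform in $x,y$, because a non-atomic law gives uniformly small mass to short arcs.

Finally, $N_L(J)-D_L(J;0)$ is the difference of the fractional parts of $\Psi_L^\theta(0)-\frac12$ at the two endpoints. It tends to $0$ in probability because $X\not\equiv\frac12$ almost surely. ∎

**Proposition 8.** *If $\theta_0$ is regular, the conclusion of Theorem 1 holds for the counts $N_n(\,\cdot\,;x,y)$, for any $x,y$.*

*Proof.* By Lemma 7 we may take $(x,y)=(0,\frac12)$. Write $I=I_n$ and $p=\nu(I)$. Then $p\to0$, since $\nu$ has no atoms.

Along a subsequence with $np\to0$, (7) and Lemma 7 give $\mathbb EN_n(I)\to0$, which suffices. We may therefore assume that $np$ is bounded away from $0$ and apply Proposition 6. Condition (A) is part of Lemma 7.

For (B), let $\eta/p\le L\le3\eta/p$ and $\epsilon>0$. By (2), (7) and Lemma 7, there is $\ell_0$ such that, for large $n$,
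$$\sup_x\mathbb ED_\ell(I;x)\le\ell p+\epsilon\qquad(\ell\ge\ell_0).$$
For the finitely many $\ell<\ell_0$, the left side tends to $0$ by bounded convergence. By Markov's inequality, Lemma 5 applies with $\mathcal X=\mathbb R$ and $q\le6\eta+o(1)$.

The last claim of Lemma 7 gives
$$\mathbb P(N_L(I)\ge2)\le\mathbb P(D_L(I;0)\ge\tfrac32)+o(1)\le q^2+o(1).$$
For $j\ge3$, (2) gives $\mathbb P(N_L(I)\ge j)\le\mathbb P(D_L(I;0)>j-1)\le q^{j-1}$. Summing these tails proves (B). ∎

It remains to identify regular points. We use the following form of Furstenberg's theorem, which requires no moments [BL, Part A, Ch. III, Theorems 3.1 and 4.3].

> Let $Y_k$ be i.i.d. in $SL(2,\mathbb R)$. Suppose the group generated by the support of their law is unbounded and preserves no non-empty finite subset of the projective line. Then $Y_1\cdots Y_L\,\xi$ converges in probability, uniformly in $\xi$, to a random point with non-atomic law.

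Apply this to $Y_k=h_{\theta_0}g_{-k}$ and to $Y_k=(g_kh_{\theta_0})^{-1}$. The two groups are conjugate. So $\theta_0$ is regular whenever the group $\Gamma$ generated by the support of $h_{\theta_0}g_1$ satisfies the hypothesis.

**The Anderson model.** Two distinct values of the potential give a non-trivial translation in $\Gamma$. It generates an unbounded group, whose only non-empty finite invariant set is $\{\infty\}$. But $h_Eg_1(\infty)\neq\infty$. So every energy is regular. Since $(n+1)\nu(J)-n\nu(J)\to0$, Proposition 8 proves the first assertion of Theorem 4.

**Paraorthogonal polynomials.** Write $w=\zeta/\bar\zeta$. Then $M_\alpha$ is induced by the real-linear map $\zeta\mapsto\zeta-\bar\alpha\bar\zeta$. In the coordinate $\xi=\tan\pi x$, the maps $M_{a+ib}$ and $h_\theta$ therefore have matrices
$$P_{a+ib}=\begin{pmatrix}1+a&b\\b&1-a\end{pmatrix},\qquad R_\theta=\begin{pmatrix}\cos\pi\theta&\sin\pi\theta\\-\sin\pi\theta&\cos\pi\theta\end{pmatrix}.$$

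For distinct $\alpha,\alpha'\in\operatorname{supp}\mu$, the matrices $P_\alpha,P_{\alpha'}$ are positive definite and not proportional. So $M_\alpha^{-1}M_{\alpha'}\in\Gamma$ is hyperbolic, and $\Gamma$ is unbounded.

Any point $w$ of a finite invariant set is fixed by all these hyperbolic elements. On the circle, $M_\alpha(w)=\bar w(w-\bar\alpha)/(\bar w-\alpha)$. Thus $M_\alpha(w)=M_{\alpha'}(w)$ exactly when $w,\bar\alpha,\bar\alpha'$ are collinear. If $\operatorname{supp}\mu$ is not contained in a line, every point is therefore regular.

Now suppose the support lies on a line. Multiplying all $\alpha_k$ by a unimodular constant conjugates the maps by a rotation, which only changes the boundary data $x,y$. So assume $\alpha=a+id$ with $a$ real.

Put $\rho=\cos\pi\theta_*$, $Q=P_{id}^{1/2}$ and $\Delta(s)=\operatorname{diag}(s,1)$. Since $Q\operatorname{diag}(1,-1)Q=\rho\operatorname{diag}(1,-1)$,
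$$P_{a+id}=(1-a/\rho)\,Q\,\Delta(e^t)\,Q,\qquad e^t=\frac{\rho+a}{\rho-a}.\tag{14}$$
Up to sign, this $t$ is the variable in Theorem 3. Direct multiplication gives
$$K_\theta:=QR_\theta Q=\begin{pmatrix}\cos\pi\theta&\sin\pi(\theta+\theta_*)\\-\sin\pi(\theta-\theta_*)&\cos\pi\theta\end{pmatrix}.\tag{15}$$

So $\Gamma$ is conjugate to the group generated by the maps $K_{\theta_0}\Delta(e^t)$. This group contains a non-trivial dilation. A finite invariant set must then lie in $\{0,\infty\}$ and be preserved by $K_{\theta_0}$. For a non-empty set, this forces an entry of (15) to vanish, which means $\theta_0\in\mathcal E$.

Every $\theta_0\notin\mathcal E$ is thus regular, and Proposition 8 proves Theorem 1. ∎

## 5. Gaps: proof of Theorem 2

Let $F$ be a distribution function of $\nu$, and put $J_s=F^{-1}((s,s+\lambda/n])$. Then
$$\varphi_n(\lambda):=\frac1n\sum_j(\gamma_j-\lambda)_+=\int_0^1\mathbf 1\{\mathcal N_n(J_s)=0\}\,ds .$$
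For all but countably many $s$, the interval $J_s$ shrinks to a regular point. Theorem 1 and bounded convergence give $\mathbb E\varphi_n(\lambda)\to e^{-\lambda}$.

Fix $M$, split $[1,n]$ into nearly equal blocks $\Lambda_1,\dots,\Lambda_M$, and put
$$\tilde\varphi_n=\int_0^1\prod_{j\le M}\mathbf 1\{N_{\Lambda_j}(J_s)=0\}\,ds .$$
By Lemma 7 and bounded convergence, $\mathbb E|\varphi_n(\lambda)-\tilde\varphi_n|\to0$.

The function $N_{\Lambda_j}$ counts $|\Lambda_j|$ points per period. So the $j$-th factor vanishes on a set of measure at most $\lambda|\Lambda_j|/n\le2\lambda/M$. Resampling one block therefore changes $\tilde\varphi_n$ by at most $2\lambda/M$. The Efron–Stein inequality gives $\operatorname{Var}\tilde\varphi_n\le2\lambda^2/M$. Since $M$ is arbitrary, $\varphi_n(\lambda)\to e^{-\lambda}$ in probability.

For $0<h<\lambda$,
$$\frac{\varphi_n(\lambda)-\varphi_n(\lambda+h)}h\le\frac{\#\{j:\gamma_j>\lambda\}}n\le\frac{\varphi_n(\lambda-h)-\varphi_n(\lambda)}h .$$
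Letting $n\to\infty$ and then $h\to0$ proves Theorem 2.

For the Anderson model, take $F(E)=\nu((-\infty,E])$, integrate over $0<s<1-\lambda/n$, and include the two end gaps in $\varphi_n$. Since $h_b-h_a\le1$, each block has at most $|\Lambda_j|$ points in total. The rest of the argument is unchanged, and this completes the proof of Theorem 4. ∎

## 6. The exceptional points: proof of Theorem 3

Since $(\rho+a)(\rho-a)=1-|\alpha|^2$, the moment assumption gives $0<\sigma^2:=\operatorname{Var}t<\infty$.

### Reduction to real coefficients

For $\theta\in(\theta_*,1-\theta_*)$ define $\varepsilon=\varepsilon(\theta)\in(0,1)$ and $\kappa=\kappa(\theta)>0$ by
$$\cos\pi\varepsilon=\frac{\cos\pi\theta}\rho,\qquad\kappa=\frac{\sin\pi(\theta+\theta_*)}{\rho\sin\pi\varepsilon}.$$
The map $\theta\mapsto\varepsilon$ is an increasing homeomorphism onto $(0,1)$ that fixes $\frac12$. If $d=0$, then $\kappa=1$. If $d>0$, then $\kappa\sim2d/(\pi\varepsilon)$ as $\theta\downarrow\theta_*$. By (15),
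$$K_\theta=\rho\,\Delta(\kappa)R_\varepsilon\Delta(\kappa)^{-1}.$$

Define the *reduced model* by taking $h_\varepsilon(x)=x+\varepsilon$, and letting $g_k$ be the lift of $\xi\mapsto e^{t_k}\xi$ that fixes $\frac12\mathbb Z$ pointwise. From now on $\Psi$, $N$ and $D$ refer to this model, and $\tilde\nu$ denotes its limiting measure. Conjugation by $x\mapsto x+\frac12$ changes $t_k$ to $-t_k$.

Diagonal matrices commute. By (14), the original composition is therefore, projectively,
$$Q^{-1}\Delta(\kappa)\,\Psi_n^\varepsilon\,\Delta(\kappa)^{-1}Q^{-1}.$$
Lifts that are continuous in $\theta$ agree up to a constant integer. Using (1), for $\theta_*<a<b<1-\theta_*$ we obtain
$$\mathcal N_n((a,b])=\mathcal K(b)-\mathcal K(a),\qquad\mathcal K(\theta)=\lfloor\Psi_n^{\varepsilon(\theta)}(x_\theta)-y_\theta\rfloor .\tag{16}$$
Here $x_\theta\in[0,1)$ and $y_\theta\in(-\frac12,\frac12]$ are deterministic. The quantities $\kappa\tan\pi x_\theta$ and $\kappa\tan\pi y_\theta$ are constants in $\mathbb R\cup\{\infty\}$. It follows that
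$$\big|\mathcal N_n((a,b])-\big(\Psi_n^{\varepsilon(b)}(0)-\Psi_n^{\varepsilon(a)}(0)\big)\big|\le3 .\tag{17}$$
By taking a limit, this also holds for $a=\theta_*$, with $\varepsilon(a)=0$.

Thus $\theta\mapsto\varepsilon$ carries $\nu$ to $\tilde\nu$. Both measures are non-atomic with mass one per period, so $\nu([-\theta_*,\theta_*])=0$.

Below, $\varepsilon\downarrow0$, $H=\log(1/\varepsilon)$ and $\tau=\tan\pi\varepsilon$.

### Part (a)

We may assume $\mathbb Et=-\gamma<0$. Otherwise, conjugate by $x\mapsto x+\frac12$, which replaces $\kappa$ by $1/\kappa$ in the description of $x_\theta,y_\theta$. In either case, the asymptotics of $\kappa$ show that
$$y_\theta/\varepsilon\ \text{ and }\ (\tfrac12-x_\theta)/\varepsilon\ \text{ converge in }[-\infty,\infty]\text{ as }\theta\downarrow\theta_* .\tag{18}$$

Put
$$Z=\sum_{j\ge0}e^{t_{-1}+\dots+t_{-j}},\qquad Z'=\sum_{j\ge0}e^{t_1+\dots+t_j}.$$
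These variables are finite and have the same law. That law has no atoms, by the following standard argument. It is invariant under $z\mapsto1+e^tz$ with $t$ independent. The finite set of atoms of maximal mass would then be permuted by almost every such map. Being increasing, these maps would fix each of those atoms, forcing $t$ to be constant.

**Lemma 9.** *(i) Uniformly in $x$ and in $L\ge4H/\gamma$,*
$$\Psi^\varepsilon_{[1-L,0]}(x)\equiv\varepsilon(Z+o_{\mathbb P}(1)),\qquad(\Psi^\varepsilon_{L})^{-1}(x)\equiv\tfrac12-\varepsilon(Z'+o_{\mathbb P}(1))\pmod1 .$$

*(ii) $H\,\tilde\nu((0,\varepsilon])\to0$.*

*Proof.* Fix $A\ge4/\gamma$, and put $\ell=\lceil AH\rceil$ and $S_k=t_1+\dots+t_k$. By the strong law, $\max_{k\le\ell}|S_k+\gamma k|\le H/4$ with probability tending to one. We work on this event. There,
$$\omega:=\tau^2\sum_{0\le j<k<\ell}e^{S_k-S_j}\le\tau^2\ell^2\varepsilon^{-1/2}\to0 .$$

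For $k\le\ell$, represent $\Psi_k^\varepsilon$ by the product $\Pi$ of the matrices $\left(\begin{smallmatrix}1&\tau\\-\tau&1\end{smallmatrix}\right)$ and $\Delta(e^{t_j})$. Expand each entry as a sum over paths of indices in $\{1,2\}$. A complete excursion from index $2$ to index $1$ and back has a weight $-\tau^2e^{S_{j'}-S_j}$, with $j<j'$. Paths with complete excursions thus give a relative correction of at most $\sum_{r\ge1}\omega^r$. Hence
$$\Pi_{22}=1+O(\omega),\quad\Pi_{12}=(1+O(\omega))\,\tau\sum_{j=0}^{k-1}e^{S_{k-1}-S_j},\quad\Pi_{21}=-(1+O(\omega))\,\tau\sum_{j=0}^{k-1}e^{S_j}.\tag{19}$$

For $k=\ell$ we also have $\det\Pi=(1+\tau^2)^\ell e^{S_{\ell-1}}=O(\varepsilon^3)$. For $\xi\neq0$,
$$\Pi(\xi)-\Pi(0)=\frac{\det\Pi}{\Pi_{22}(\Pi_{21}+\Pi_{22}/\xi)}=\frac{O(\varepsilon^2)}{(\tau\xi)^{-1}-Z'+o_{\mathbb P}(1)} .$$
Since $Z'$ has no atoms, this is $O_{\mathbb P}(\varepsilon^2)$, uniformly in deterministic $\xi$.

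Take $A=4/\gamma$, and apply this to the last $\ell$ sites of $[1-L,0]$, conditionally on the earlier maps. Together with $\Pi(0)=\Pi_{12}/\Pi_{22}$ and (19), it gives the first formula in (i). The second follows because conjugation by $x\mapsto\frac12-x$ turns $h_\varepsilon^{-1}$ into $h_\varepsilon$ and $g_k^{-1}$ into $g_k$.

For (ii), (19) gives $0<\tan\pi\Psi_k^\varepsilon(0)<\infty$ for all $k\le\ell$. A first passage of the phase to $[\frac12,\infty)$ would land in $[\frac12,\frac12+\varepsilon)$, which is incompatible with this. So $\mathbb P(\Psi^\varepsilon_k(0)\ge\frac12)\to0$, uniformly in $k\le\ell$.

Since $\Psi_k^0(0)=0$, we have
$$N_k((0,\varepsilon])=\lfloor D_k((0,\varepsilon];0)+\tfrac12\rfloor .\tag{20}$$
Lemma 5 with $\mathcal X=\{0\}$ now gives $\mathbb EN_\ell((0,\varepsilon])\to0$. By (7), $\limsup AH\,\tilde\nu((0,\varepsilon])\le2$. Since $A$ is arbitrarily large, (ii) follows. ∎

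Fix $0<a_1<b_1\le\dots\le a_m<b_m$. Let $J_i$ be the set of $\varepsilon$ with $n\tilde\nu((0,\varepsilon])\in(a_i,b_i]$, and let $I=(0,\sup J_m]$. By the hypothesis of (a), $I\to0$. By Lemma 9(ii), every non-zero endpoint $\varepsilon$ of these intervals satisfies $\log(1/\varepsilon)=o(n)$. Lemma 9(i) therefore applies to all lengths that are at least a fixed multiple of $n$.

We check the hypotheses of Proposition 6.

* In (4), $(u,v)\to(0,\frac12)$ modulo one, with equality at $\varepsilon=0$. This pair avoids (5), so (A) holds.
* The phase never crosses a half-integer backwards. In Lemma 5 with $\mathcal X=\{0\}$, (7) therefore gives $q=\mathbb P(N_L(I)\ge1)\le3\eta+o(1)$. By (20), $\mathbb P(N_L(I)\ge j)\le q^j$, so (B) holds.

Thus the counts $N_n(J_i)$ converge to independent Poisson variables with means $b_i-a_i$.

It remains to restore the boundary data in (16). Let $\{\cdot\}$ denote the fractional part. By (3),
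$$\mathcal K(\theta)-\lfloor\Psi_n^\varepsilon(0)-\tfrac12\rfloor=\mathbf 1\big[x_\theta\ge\{v\}\big]+\mathbf 1\big[\{u\}\ge y_\theta\big]$$
with probability tending to one, where $u=\Psi_n^\varepsilon(0)$ and $v=(\Psi_n^\varepsilon)^{-1}(y_\theta)$.

By Lemma 9(i), $\{u\}/\varepsilon$ and $(\frac12-\{v\})/\varepsilon$ are within $o_{\mathbb P}(1)$ of variables that have the law of $Z$ and do not depend on $\varepsilon$. By (18) and the absence of atoms, both indicators take the same values at all endpoints of the $J_i$, with probability tending to one. They cancel in (16), which proves (a). ∎

### Part (b)

The quantity $\Psi_k^{1/2+\varepsilon}(0)-k/2$ is the phase at parameter $\varepsilon$ with $t_j$ replaced by $(-1)^jt_j$. In both cases of (b), we therefore study a phase
$$\phi_1=\varepsilon,\qquad\phi_{k+1}=g_k(\phi_k)+\varepsilon,$$
whose logarithmic multipliers have partial sums obeying Donsker's theorem, with zero drift and variance $\sigma^2$. In the alternating case, the mean contributes only a bounded term.

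Let $k_j$ be the first $k\ge1$ with $\phi_k\ge j/2$. Then $\phi_{k_j}-j/2\in[0,\varepsilon]$. Put $\xi_k=\tan\pi(\phi_{k_j+k}-j/2)$. Let $s_1,s_2,\dots$ be the logarithmic multipliers used after time $k_j$, multiplied by $(-1)^j$, and let $S_k$ be their partial sums.

We have $\xi_0\in[0,\tau]$ and
$$\xi_k=\frac{e^{s_k}\xi_{k-1}+\tau}{1-\tau e^{s_k}\xi_{k-1}} .$$
The waiting time $k_{j+1}-k_j$ is the first $k$ with $\tau e^{s_k}\xi_{k-1}\ge1$. We bound it on both sides.

*Upper bound.* Before that time, $\xi_i\ge\tau$ and $\xi_i\ge e^{s_i}\xi_{i-1}$ for $i\ge1$. Since $\tau>\varepsilon$, the waiting time is at most $k$ whenever $S_k-S_i\ge2H$ for some $1\le i<k$.

*Lower bound.* Fix $\eta\in(0,1)$. Suppose that $L\le H^3$ and $S_k-S_i\le(2-\eta)H$ for all $0\le i\le k\le L$. For small $\varepsilon$, induction on $k\le L$ gives
$$\tau e^{s_k}\xi_{k-1}\le2\tau^2H^3\varepsilon^{\eta-2}\le\varepsilon^{\eta/2},\qquad\xi_k\le(1-\varepsilon^{\eta/2})^{-k}\,\tau\sum_{i=0}^ke^{S_k-S_i}.$$
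So the waiting time exceeds $L$.

By Lévy's theorem, Brownian motion minus its running minimum is a reflected Brownian motion. The two bounds and Donsker's theorem therefore give
$$\frac{\sigma^2}{4H^2}(k_{j+1}-k_j)\Rightarrow T_1 .$$
This holds conditionally on the past up to $k_j$, and uniformly in that past. Successive rescaled waiting times thus converge jointly to $T_1,T_2,\dots$. Hence, for each $r>0$,
$$\lfloor2\phi_L\rfloor\Rightarrow\mathcal R(r)\qquad\text{if }L\sim4rH^2/\sigma^2 .\tag{21}$$

Each waiting time exceeds such an $L$ with conditional probability bounded below. So $\phi_L$ has uniformly geometric tails, and expectations also converge in (21).

Let $p(\varepsilon)$ be the $\tilde\nu$-mass of $(0,\varepsilon]$ or of $(\frac12,\frac12+\varepsilon]$, according to the case. By (2) and (7), $|Lp(\varepsilon)-\mathbb E\phi_L|\le3$. Since $\mathbb ET_1=1$, the elementary renewal theorem gives $\mathbb E\mathcal R(r)/r\to1$. Letting $\varepsilon\to0$ and then $r\to\infty$, we find
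$$p(\varepsilon)\sim\frac{\sigma^2}{8\log^2\varepsilon}.$$

In particular $p(\varepsilon)>0$. If $np(\varepsilon_n)\to\lambda$, then (21) applies with $L=n$ and $r=2\lambda$. By (17), $\mathcal N_n(I_n)$ is within $4$ of $\frac12\lfloor2\phi_n\rfloor$, which converges in law to $\frac12\mathcal R(2\lambda)$.

Finally, $\mathbb Ee^{-sT_1}=1/\cosh\sqrt{2s}\le2e^{-\sqrt{2s}}$. Chernoff's bound with $s=k^2/(2r^2)$ gives
$$\mathbb P(\mathcal R(r)\ge k)\le2^ke^{-k^2/(2r)} .$$
Every limit law of a count in a subinterval of $I_n$ therefore has a sub-Gaussian upper tail. No non-zero Poisson law has such a tail. This proves (b). ∎
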